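# Rewiring Recursive Types: Type Isomorphism Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that type isomorphism is decidable in the λ-calculus with unit, products, functions and recursive types, with terms compared by observational equivalence. Earlier procedures for these types cover associativity and commutativity of products, but neither currying nor distributivity. As in the wired π-calculus, a type is read as a channel, and the identity as a wire that forwards its messages. We show that (1) the terms equivalent to the identity are exactly the wires; and (2) an isomorphism is a wire that relabels messages bijectively. Whether such a relabelling exists is a counting problem. We solve it by a partition refinement whose steps are zero tests for diagonals of rational power series. Conversely, identities between such diagonals can be encoded as type isomorphisms.

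## 1 Introduction

Two types are isomorphic when programs can convert between them without loss. The notion is used to search libraries by type [24] and to generate code that bridges two interfaces [3]. For finite types built from unit, products and arrows it is completely understood [27, 9]. It is generated by the commutative monoid laws for $\times$ and $1$, together with

$$
(A\times B)\to C = A\to B\to C,\qquad A\to (B\times C)=(A\to B)\times(A\to C),\qquad 1\to A=A,\qquad A\to 1=1 .
$$

Equality of recursive types has an equally established theory. Two types are equal when they unfold to the same tree, and this is axiomatised by unfolding and uniqueness of fixed points [2].

Real interfaces are recursive, so one would like both theories at once. The question was raised by Auerbach, Barton and Raghavachari [3], and it meets an immediate obstacle: *the union of the two theories is inconsistent*. Since $A=1\times A$, uniqueness of fixed points equates every $A$ with $\mu\alpha.\,1\times\alpha$. Later work obtained decision procedures by keeping only associativity and commutativity of products [22, 13]. To our knowledge, neither a characterisation nor a decision procedure is known for the full problem; see [12] for a survey.

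Two phenomena make it difficult. First, distributivity destroys regularity. The type $\mu\alpha.\,o\times(a\to\alpha)$ becomes

$$o\times(a\to o)\times(a\to a\to o)\times\cdots,$$

which has infinitely many different factors. Second, a factor that occurs infinitely often absorbs further copies of itself, so factors cannot be cancelled.

We phrase our solution in the language of Sakayori, Sangiorgi, Castellan and Clairambault [26]. In their calculus AWπ each channel has a single receiver. A *wire*, which re-emits whatever it receives, then acts as a substitution and serves as the identity morphism. A λ-calculus type becomes a channel: the messages of a product are a sum, and a message of a function type pairs an argument name with a message of the codomain. A wire passes on each argument through a new wire.

This reading suits recursive types, because *a message is finite even when its type is not*. A wire can receive a whole message, compute on it, and emit a different one. We prove that isomorphisms are exactly the wires that do this bijectively. It then remains to count messages.

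AWπ is simply typed, and its wire law is proved by induction on types. We therefore prove the law afresh for recursive types, together with its converse. That invertible terms are hereditary permutations is a classical theme [11, 5, 18]. What is new is the decision procedure, and the fact that every abstract matching between two recursive types can be replaced by one that finite, well-typed terms realise.

**Plan of the paper.**

1. Sections 2 and 3 define the calculus and its isomorphisms.
2. Section 4 presents wires and their laws. The proofs are in Appendix A.
3. Section 5 states the main theorem and shows that isomorphic types have matching messages.
4. Section 6 decides whether two types match.
5. Section 7 builds coercions between matching types.
6. Section 8 encodes identities between diagonals as isomorphisms.

## 2 Syntax

### Grammar

*Types* are the regular trees (possibly infinite, with finitely many distinct subtrees) built from

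$$A ::= o \mid 1 \mid A\times A \mid A\to A .$$

Here $o,a,b$ range over an infinite set of *atoms*, which stand for arbitrary types. A type is presented by a μ-expression or by a finite system of guarded equations. *Terms* are

$$M ::= x \mid \lambda x.M \mid M\,N \mid \langle\rangle \mid \langle M,N\rangle \mid \pi_1M \mid \pi_2M ,$$

with the usual typing rules; variables carry their types. Through $\mu\alpha.\,\alpha\to A$, each type $A$ has a fixed-point combinator and a divergent term $\Omega$. Finite systems of recursive equations between terms thus have solutions up to β-conversion.

### Requests

A *request* of $A$ is a finite path from the root of $A$ to an atom that goes right at each $\to$ and either way at each $\times$. Requests are the shapes of the messages of [26].

We write $\mathrm{at}(p)$ for the final atom of $p$, and $\mathrm{args}(p)$ for the list of the domains of the arrows that $p$ crosses. Given $M:A$ and terms $\vec N$ of types $\mathrm{args}(p)$, performing the projections and applications along $p$ gives a term $M\cdot p(\vec N)$ of type $\mathrm{at}(p)$.

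For a list of types $\Gamma$, the countable set $\mathrm{Req}(\Gamma)$ consists of the pairs $(i,p)$ with $p$ a request of $\Gamma_i$.

**Example 1.** The requests of $P=\mu\alpha.\,o\times(a\to\alpha)\times(b\to\alpha)$ correspond to the words over $\{a,b\}$. Exactly $\binom{m+n}{m}$ of them have $m$ arguments of type $a$ and $n$ of type $b$. The type $\mu\alpha.\,\alpha\to\alpha$ has no requests.

**Notations.** We write $\prod_{i\in I}A_i$, $\langle M_i\rangle_{i\in I}$ and $\pi_i$ for finite products, tuples and projections. Term substitution is $M\{N/x\}$, and $\theta$ ranges over substitutions of types for atoms. Relations are extended to tuples componentwise.

## 3 Reduction Semantics

Conversion $=_\beta$ is generated by $(\lambda x.M)N\to M\{N/x\}$ and $\pi_i\langle M_1,M_2\rangle\to M_i$. A *spine* is a sequence of applications and projections. A *head step* contracts the redex at the bottom of a spine.

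By typing, a term of atomic type with no head step has the form $x\cdot p(\vec N)$. A term of atomic type *converges* if its head reduction stops. We use two standard facts; the second follows from confluence and standardisation [4, 17].

- **(H1)** Head reduction is deterministic. Its steps are preserved by substitution of terms, by substitution of types, and by adding a spine.
- **(H2)** If $M=_\beta x\cdot p(\vec N)$, then $M$ head-reduces to some $x\cdot p(\vec N')$ with $\vec N'=_\beta\vec N$.

**Definition 2 (Observational equivalence).** For terms of the same type, $M\simeq N$ holds if, for every $\theta$ and every well-typed context $C$ of atomic type, $C[M\theta]$ converges iff $C[N\theta]$ does. Contexts may have free variables and may bind variables of the hole.

The relation $\simeq$ is a congruence, contains $=_\beta$, and is closed under both kinds of substitution.

**Definition 3 (Isomorphism).** $A\cong B$ holds if there are closed terms $F:A\to B$ and $G:B\to A$ with $G(Fx)\simeq x$ and $F(Gy)\simeq y$.

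## 4 Wires and Their Laws

A wire for $x$ passes each request on to $x$, and puts a wire on each argument.

**Definition 4 (Wire).** Let $\triangleright$ be the largest relation between terms and variables of the same type with the following property. If $V\triangleright x$, then for every request $p$ and fresh variables $\vec z$ there are $\vec K$ with

$$V\cdot p(\vec z)=_\beta x\cdot p(\vec K)\qquad\text{and}\qquad \vec K\triangleright\vec z .$$

Clearly $x\triangleright x$, and $\triangleright$ is closed under $=_\beta$ on the left. The next theorem is our counterpart of the wire substitution law of [26], with a converse.

**Theorem 5 (Wire law).** $V\simeq x$ if and only if $V\triangleright x$.

We also need to handle messages as data. Fix a finite set $\mathcal S$ of types closed under subtrees, and an atom $o_0\notin\mathcal S$. Define

$$
\begin{aligned}
S&=\textstyle\prod_{A\in\mathcal S}A, &\qquad \mathsf{Nat}&=\textstyle\prod_T\,\big(T\to(\mathsf{Nat}\to T)\to T\big),\\
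\mathsf{Env}&=\mathsf{Nat}\to S, &\qquad \mathsf{Chan}&=\textstyle\prod_{o\in\mathcal S}\,(\mathsf{Nat}\to\mathsf{Env}\to o),
\end{aligned}
$$

where $T$ ranges over $S$, $\mathsf{Nat}$, $o_0$ and the atoms of $\mathcal S$.

The numerals are $\bar 0=\langle\lambda z s.z\rangle_T$ and $\overline{n+1}=\langle\lambda z s.s\,\bar n\rangle_T$. They support successor, predecessor, and a conditional at each type $T$. With fixed points, every total computable function on numerals is therefore representable up to $=_\beta$, by the usual argument [4, §6.3]. We write $\ulcorner\cdot\urcorner$ for the numeral coding a finite object.

The tuple $\iota_A M:S$ has $M$ in component $A$ and $\Omega$ elsewhere. For $e:\mathsf{Env}$ and a list $\Gamma=A_1,\dots,A_n$ over $\mathcal S$, put

$$e{\restriction}\Gamma=\big(\pi_{A_1}(e\,\bar1),\dots,\pi_{A_n}(e\,\bar n)\big).$$

**Lemma 6 (Messages as data).** For each type $A$ and atom $o$ in $\mathcal S$ there are closed terms $\mathsf{serve}_A:\mathsf{Chan}\to A$ and $\mathsf{call}_{A,o}:A\to\mathsf{Nat}\to\mathsf{Env}\to o$ such that, for every request $p$ of $A$ with $\mathrm{at}(p)=o$:

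1. $(\mathsf{serve}_A\,h)\cdot p(\vec N)=_\beta \pi_o h\,\ulcorner p\urcorner\,e$ for some $e$ with $e{\restriction}\mathrm{args}(p)=_\beta\vec N$;
2. $\mathsf{call}_{A,o}\,M\,\ulcorner p\urcorner\,e=_\beta M\cdot p\big(e{\restriction}\mathrm{args}(p)\big)$.

Thus $\mathsf{serve}$ plays the role of a replicated input and $\mathsf{call}$ that of an output.

## 5 Isomorphisms and Matchings

**Definition 7 (Matching).** A relation $\mathcal R$ on finite lists of types is a *matching* if, whenever $\Gamma\mathrel{\mathcal R}\Delta$, there is a bijection $\varphi:\mathrm{Req}(\Gamma)\to\mathrm{Req}(\Delta)$ such that, for all $r$,

$$\mathrm{at}(r)=\mathrm{at}(\varphi r)\qquad\text{and}\qquad\mathrm{args}(r)\mathrel{\mathcal R}\mathrm{args}(\varphi r).$$

We write $\sim$ for the largest matching.

Matchings are closed under union, converse and composition, and permutation of lists is a matching. Hence $\sim$ is an equivalence that ignores the order of a list.

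**Theorem 8 (Main theorem).** $A\cong B$ if and only if $A\sim B$. This relation is decidable, and when it holds, inverse coercions can be computed from $A$ and $B$.

The theorem is the conjunction of Propositions 10, 14 and 15.

**Example 9.** The laws listed in the introduction hold for all recursive types. For $O=\mu\alpha.\,o\times\alpha$ we have $O\cong O\times O$. The types $O$ and $a\times O$ both solve $X\cong o\times X$, but they are not isomorphic. So uniqueness of fixed points is unsound even without the unit.

**Proposition 10.** If $A\cong B$ then $A\sim B$.

*Proof.* Let $\Gamma,\Delta$ be disjoint lists of variables, identified with their lists of types. An *inverse pair* between them consists of substitutions $f=(f_y)_{y\in\Delta}$ by terms over $\Gamma$ and $g=(g_x)_{x\in\Gamma}$ by terms over $\Delta$, with $f_y\{g\}\simeq y$ and $g_x\{f\}\simeq x$.

*An inverse pair induces a bijection of requests.* Let $(y,p)\in\mathrm{Req}(\Delta)$ and let $\vec z$ be fresh. By Theorem 5, $f_y\{g\}\cdot p(\vec z)$ converges with head $y$. By (H1), $f_y\cdot p(\vec z)$ also converges, and its head is not among $\vec z$. So

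$$f_y\cdot p(\vec z)=_\beta x\cdot q(\vec L)\quad\text{with }x\in\Gamma .$$

Put $\varphi(y,p)=(x,q)$. By typing, $\varphi$ preserves atoms. In the same way, for fresh $\vec w$ we have $g_x\cdot q(\vec w)=_\beta y'\cdot p'(\vec K)$ with $y'\in\Delta$. Therefore

$$f_y\{g\}\cdot p(\vec z)=_\beta y'\cdot p'\big(\vec K\{\vec L\{g\}/\vec w\}\big).$$

Since $f_y\{g\}\triangleright y$, (H2) and Theorem 5 give $(y',p')=(y,p)$ and

$$\vec K\{\vec L\{g\}/\vec w\}\simeq\vec z. \tag{1}$$

The argument is symmetric in $f$ and $g$, so $\varphi$ is a bijection.

*The pair extends to the arguments.* Apply $f$ to (1). Since $\vec L\{g\}\{f\}\simeq\vec L$, we obtain $\vec K\{f,\vec L/\vec w\}\simeq\vec z$. Symmetrically, $\vec L\{g,\vec K/\vec z\}\simeq\vec w$.

So $(f,\vec L/\vec w)$ and $(g,\vec K/\vec z)$ form an inverse pair between $\Gamma,\vec z$ and $\Delta,\vec w$. Its bijection agrees with $\varphi$ on $\mathrm{Req}(\Delta)$, and $\varphi$ is onto $\mathrm{Req}(\Gamma)$. It must then map $\mathrm{Req}(\vec w)$ onto $\mathrm{Req}(\vec z)$.

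Now let $\Theta\mathrel{\mathcal R}\Theta'$ hold if some inverse pair between lists $\Gamma_0,\Theta$ and $\Delta_0,\Theta'$ has a bijection that maps $\mathrm{Req}(\Theta')$ onto $\mathrm{Req}(\Theta)$. This relation is symmetric, and we have just shown that it is a matching. An isomorphism between $A$ and $B$ gives $A\mathrel{\mathcal R}B$, with $\Gamma_0,\Delta_0$ empty. ∎

## 6 Deciding the Largest Matching

Fix a set $\mathcal S$ of $k$ types, closed under subtrees. The arguments of a request of a type in $\mathcal S$ are again in $\mathcal S$. We may thus regard $\sim$ as an equivalence on vectors $u\in\mathbb N^{\mathcal S}$, that is, on lists up to order.

### 6.1 Refinement

Let $\mathbb N_\infty=\mathbb N\cup\{\infty\}$, with $\infty\cdot0=0$. A *row* is a vector $r\in\mathbb N_\infty^{\mathcal S}$. The *kernel* of a set $H$ of rows relates $u$ and $u'$ when $r\cdot u=r\cdot u'$ for all $r\in H$.

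Let $\equiv$ be an equivalence on $\mathbb N^{\mathcal S}$. Each atom $o$ and each class $K$ of $\equiv$ give a row $c^{o,K}$, where

$$c^{o,K}_A=\#\{p\in\mathrm{Req}(A)\mid \mathrm{at}(p)=o,\ \mathrm{args}(p)\in K\}.$$

Let $\Phi(\equiv)$ be the kernel of these rows. Sets of requests are countable. So $\Phi(\equiv)$ relates $u$ and $u'$ exactly when some bijection between their requests preserves atoms and the $\equiv$-classes of arguments. Hence $\Phi$ is monotone, and $\equiv$ is a matching iff ${\equiv}\subseteq\Phi(\equiv)$.

Let $\equiv_0$ be the total relation and ${\equiv_{n+1}}=\Phi(\equiv_n)$. This sequence decreases and all its members contain $\sim$. If ${\equiv_{n+1}}={\equiv_n}$, then $\equiv_n$ is $\sim$.

There may be infinitely many classes, so termination needs an argument. The *pattern* of a row is the set $J\subseteq\mathcal S$ of its infinite entries. The *signature* of $H$ records which patterns occur in $H$ and, for each such $J$, the subspace of $\mathbb Q^{\mathcal S\setminus J}$ spanned by the finite parts of the rows with pattern $J$.

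**Lemma 11.** The signature of $H$ determines its kernel. Along an increasing sequence of sets of rows, the signature changes at most $2^k(k+1)$ times.

*Proof.* The kernel relates $u$ and $u'$ iff, for each pattern $J$ that occurs, one of the following holds:

- the supports of both vectors meet $J$;
- neither support meets $J$, and $u-u'$ is orthogonal to the subspace for $J$.

For the bound, each of the $2^k$ patterns appears at most once, and its subspace then grows at most $k$ times. ∎

### 6.2 Computing one step

A *rational series* is the expansion of a quotient of polynomials over $\mathbb Q$ whose denominator has a nonzero constant term. We write $f[v]$ for the coefficient of $x^v$ in $f$.

A *semilinear set* is a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_l\subseteq\mathbb N^m$. Semilinear sets are effectively closed under Boolean operations [16]. The Parikh image of a regular language is effectively semilinear [23].

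**Lemma 12 (Vanishing test).** Given a rational series $f$ and a semilinear set $L$, it is decidable whether $f[v]=0$ for all $v\in L$.

The proof is in Appendix B.

**Lemma 13.** From a finite set $H$ of rows one can compute a finite set $H'$ with $\ker H'=\Phi(\ker H)$.

*Proof.* Let $H=\{r_1,\dots,r_d\}$. The classes of $\ker H$ are the nonempty fibres of the map

$$h(u)=(r_1\cdot u,\dots,r_d\cdot u)\in\mathbb N_\infty^d .$$

Empty fibres give zero rows, which do not affect kernels. We may therefore index the rows that define $\Phi(\ker H)$ by an atom and an arbitrary element of $\mathbb N_\infty^d$.

Fix an atom $o\in\mathcal S$ and a set $P\subseteq\{1,\dots,d\}$. Consider the elements of $\mathbb N_\infty^d$ that are infinite exactly on $P$. We identify them with vectors $v\in\mathbb N^m$, where $m=d-|P|$. There are finitely many pairs $(o,P)$. By Lemma 11, it suffices to find for each pair finitely many of its rows that have the same signature as all of them.

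*Requests as paths.* For $A\in\mathcal S$ let $P_A=\{i\mid r_{i,A}=\infty\}$. Build a finite multigraph with vertices $(A,Q)$, where $A\in\mathcal S$ and $Q\subseteq P$, and with weights in $\mathbb N^m$:

- $(A_1\times A_2,Q)$ has two edges of weight $0$, to $(A_1,Q)$ and to $(A_2,Q)$;
- if $P_A\subseteq P$, then $(A\to B,Q)$ has an edge of weight $(r_{i,A})_{i\notin P}$ to $(B,Q\cup P_A)$.

Entry $A$ of the row indexed by $v$ is the number of paths of weight $v$ from $(A,\emptyset)$ to $(o,P)$.

*Infinite entries.* Let $Z$ be the set of vertices that lie on a cycle of weight $0$. If one of these paths visits $Z$, the entry is infinite, by pumping. A path of weight $v$ that avoids $Z$ has bounded length. Indeed, it has at most $|v|=\sum_i v_i$ edges of nonzero weight, and no vertex repeats between two of them.

So the entry is infinite iff $v$ belongs to the set $I_A$ of weights of paths from $(A,\emptyset)$ to $(o,P)$ that visit $Z$. By Parikh's theorem, $I_A$ is effectively semilinear.

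*Finite entries.* Let $f_A$ be the generating series of the paths from $(A,\emptyset)$ to $(o,P)$ that avoid $Z$. It is zero or an entry of $(I-M(x))^{-1}$, where $M(x)$ is the weighted adjacency matrix of the graph without $Z$. Since $M(0)$ is nilpotent, $f_A$ is a computable rational series. For $v\notin I_A$, the entry equals $f_A[v]$.

*The signature.* The rows with pattern $J$ are those indexed by the semilinear set

$$L_J=\{v\mid \text{for all }A,\ v\in I_A\iff A\in J\}.$$

If $L_J$ is empty, the pattern does not occur. Otherwise, start from a one-element set $W\subseteq L_J$ and repeat the following.

1. Compute a basis of the orthogonal complement of the vectors $(f_A[v])_{A\notin J}$ with $v\in W$.
2. For each basis vector $\lambda$, use Lemma 12 to test whether $\sum_{A\notin J}\lambda_Af_A$ vanishes on $L_J$.
3. If all tests succeed, stop. If one fails, find a witness $v\in L_J$ by enumeration and add it to $W$.

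Each addition raises the dimension, so the loop stops. At that point the rows indexed by $W$ span the subspace for $J$. We put them in $H'$. ∎

**Proposition 14.** One can compute a finite set of rows whose kernel is $\sim$. Hence $\sim$ is decidable.

*Proof.* Put $H_0=\emptyset$ and $H_{n+1}=H_n\cup H_n'$, with $H_n'$ given by Lemma 13. By induction, $\ker H_n$ is $\equiv_n$. By Lemma 11, for some $n\le2^k(k+1)$ the sets $H_n$ and $H_{n+1}$ have the same signature, and linear algebra detects this. Then ${\equiv_{n+1}}={\equiv_n}$, so $\ker H_n$ is $\sim$. ∎

## 7 From Matchings to Coercions

A matching may pair infinitely many requests with different argument lists, so a coercion cannot in general follow the structure of the types. We instead write a single wire that receives a message as data, relabels it, and forwards it.

**Proposition 15.** If $A\sim B$, one can compute terms witnessing $A\cong B$.

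*Proof.* Let $\mathcal S$ be the set of subtrees of $A$ and $B$. Order the requests of a list by length and then lexicographically.

For $\Gamma\sim\Delta$, define $\varphi_{\Gamma,\Delta}$ as follows. It sends the $n$-th request of $\Gamma$ with a given atom and a given $\sim$-class of arguments to the $n$-th such request of $\Delta$. This is a bijection, with inverse $\varphi_{\Delta,\Gamma}$. By Proposition 14 it is computable uniformly in $\Gamma$ and $\Delta$, and its domain is decidable.

Define $\mathsf w:\mathsf{Nat}\to\mathsf{Env}\to\mathsf{Env}$ by the recursive equation

$$\mathsf w\,d\,e\,j=\big\langle\,\mathsf{serve}_D\,\langle\lambda c\,e'.\,U_o\rangle_{o\in\mathcal S}\,\big\rangle_{D\in\mathcal S}.$$

The term $U_o$, of type $o$, is chosen to behave as follows. Suppose that $d=\ulcorner\Gamma,\Delta\urcorner$ with $\Gamma\sim\Delta$, that $j$ is a numeral, and that $c=\ulcorner p\urcorner$ with $(j,p)\in\mathrm{Req}(\Delta)$ and $\mathrm{at}(p)=o$. Let $(i,q)=\varphi_{\Delta,\Gamma}(j,p)$. Then

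$$U_o=_\beta\mathsf{call}_{\Gamma_i,o}\ \big(\pi_{\Gamma_i}(e\,\bar i)\big)\ \ulcorner q\urcorner\ \big(\mathsf w\,\ulcorner\mathrm{args}(p),\mathrm{args}(q)\urcorner\,e'\big).$$

Such a term exists. The numerals on the right, and the position of $\Gamma_i$ in $\mathcal S$, are computable functions of $d,j,c$, which we make total by default values. The choice of $\Gamma_i$ is a finite case distinction at type $o$.

For tuples $\vec M$ and $\vec M'$ of types $\Gamma\sim\Delta$, write $\vec M\rightsquigarrow\vec M'$ if some $e$ satisfies

$$e{\restriction}\Gamma=_\beta\vec M\qquad\text{and}\qquad(\mathsf w\,\ulcorner\Gamma,\Delta\urcorner\,e){\restriction}\Delta=_\beta\vec M' .$$

In that case, for $(i,q)=\varphi_{\Delta,\Gamma}(j,p)$ and any $\vec N$, the two parts of Lemma 6 give

$$M'_j\cdot p(\vec N)=_\beta M_i\cdot q(\vec N')\qquad\text{for some }\vec N'\text{ with }\vec N\rightsquigarrow\vec N'. \tag{2}$$

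Now suppose $\vec x\rightsquigarrow\vec M\rightsquigarrow\vec V$, going from $\Gamma$ to $\Delta$ and back. Let $(i,q)\in\mathrm{Req}(\Gamma)$ and $(j,p)=\varphi_{\Gamma,\Delta}(i,q)$. Two uses of (2) give

$$V_i\cdot q(\vec z)=_\beta M_j\cdot p(\vec N)=_\beta x_i\cdot q(\vec K)\qquad\text{with }\vec z\rightsquigarrow\vec N\rightsquigarrow\vec K .$$

The set of all such pairs $(V_i,x_i)$ thus satisfies the clause of Definition 4, so $\vec V\triangleright\vec x$.

Finally, put $F=\lambda x.\,\pi_B\big(\mathsf w\,\ulcorner A,B\urcorner\,(\lambda n.\,\iota_Ax)\,\bar1\big)$, and define $G$ symmetrically. Then $x\rightsquigarrow Fx\rightsquigarrow G(Fx)$, so $G(Fx)\simeq x$ by Theorem 5. Likewise $F(Gy)\simeq y$. ∎

## 8 Expressiveness: Encoding of Counting Identities

The vanishing test is part of the problem itself, as the following reduction shows. For a finite automaton $\mathcal A$ over $m$ letters, without silent moves, let $\mathcal A[v]$ be the number of its accepting runs on words with Parikh vector $v$.

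**Proposition 16.** Given automata $\mathcal A,\mathcal B$ and a semilinear set $L$, one can construct two types that are isomorphic iff $\mathcal A[v]=\mathcal B[v]$ for all $v\in L$.

*Proof.* Take the letters as atoms, together with another atom $o$. For each state $s$ put

$$T_s=O_s\times\prod_{s\xrightarrow{a}s'}(a\to T_{s'}),$$

where $O_s$ is $o$ if $s$ is final and $1$ otherwise. Let $T_{\mathcal A}$ be the product of the $T_s$ over the initial states. Its requests are the accepting runs, and their arguments are the letters read. Two lists of atoms match iff they are permutations of each other.

Choose an automaton $\mathcal C$ with Parikh image $\mathbb N^m\setminus L$, and put $Z=\mu\alpha.\,T_{\mathcal C}\times\alpha$. This type has infinitely many requests for each $v\notin L$ and none for $v\in L$. By Theorem 8, $Z\times T_{\mathcal A}\cong Z\times T_{\mathcal B}$ iff the counts agree on $L$. ∎

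For $L=\{(n,\dots,n)\mid n\in\mathbb N\}$, this is the equality problem for diagonals of $\mathbb N$-rational series.

**Example 17.** Let $P$ be as in Example 1 and let $Q=o\times(a\to P)\times(a\to P)$. These types are not isomorphic, since only $P$ has a request whose sole argument is $b$. But if $Z$ is the type above for the diagonal of $\mathbb N^2$, then $Z\times P\cong Z\times Q$. The isomorphism expresses the identity $\binom{2n}{n}=2\binom{2n-1}{n}$ for $n\ge1$.

## 9 Related Work

The closest decision procedures are those of Palsberg and Zhao [22] and of Di Cosmo, Pottier and Rémy [13]. They treat recursive types modulo associativity and commutativity of products, where only finitely many types need to be compared. Our refinement is in the same coinductive style, but it acts on the infinite set $\mathbb N^{\mathcal S}$. Abadi and Fiore [1] study coercions between equal recursive types. Fiore [15] decides isomorphism for generic recursive polynomial types, which have sums and products but no arrows. For finite types in linear logic, see Di Guardia and Laurent [14].

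Invertible untyped terms were identified as hereditary permutations by Dezani [11] and, in the infinite case, by Bergstra and Klop [5]. Laurent [18] showed that isomorphisms of innocent strategies are isomorphisms of arenas. Our relation $\sim$ is isomorphism of possibly infinite arenas, and Proposition 10 adapts these arguments. Clairambault [10] showed that infinitely branching arenas acquire further isomorphisms in the presence of higher-order references. Our theorem concerns the pure calculus.

The reading of types as channels and of identities as wires is taken from [26]; we use none of its theorems. It builds on the links of the localised π-calculus [21]. Wires are related to infinite η-expansion in [25], and Theorem 5 is a typed instance of the classical link between such expansions and observational equivalence [4]. Appendix A.3 is a form of Böhm's separation technique. Lemma 6 follows the method of universal types [20].

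Lemma 12 rests on Lipshitz's theorem [19]. Bostan, Carayol, Koechlin and Nicaud [6] combine rational series with semilinear constraints in this way to decide inclusion of weakly-unambiguous Parikh automata. We know of no earlier use of the technique for types.

We have not treated sum types, nor isomorphism up to finite βη-conversion alone, for which Theorem 8 gives only a necessary condition. The exact complexity of the problem also remains open.

## A Additional Material for Section 4

### A.1 Proof of Lemma 6

Code a path as a word over $\{0,1,2\}$, with $0$ for an arrow and $1,2$ for the projections. Operations on these codes are computable, hence representable. Write $c0$, $c1$, $c2$ for the extensions of $c$ by one letter, and $\#c$ for the number of zeros in $c$.

Define $s_A:\mathsf{Chan}\to\mathsf{Nat}\to\mathsf{Env}\to A$, for $A\in\mathcal S$, by mutual recursion:

$$
\begin{aligned}
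s_o\,h\,c\,e&=\pi_oh\,c\,e, \qquad\qquad s_1\,h\,c\,e=\langle\rangle,\\
s_{A\times B}\,h\,c\,e&=\langle s_A\,h\,(c1)\,e,\ s_B\,h\,(c2)\,e\rangle,\\
s_{A\to B}\,h\,c\,e&=\lambda x.\,s_B\,h\,(c0)\,(\lambda n.\ \mathsf{if}\ n=\#c+1\ \mathsf{then}\ \iota_Ax\ \mathsf{else}\ e\,n).
\end{aligned}
$$

Put $\mathsf{serve}_A\,h=s_A\,h\,\ulcorner\varepsilon\urcorner\,\Omega$. By induction along $p$, the parameter $c$ codes the part of $p$ already traversed, and $e$ holds the arguments received so far. This gives (1).

For a fixed atom $o$, define $t_A:A\to\mathsf{Nat}\to\mathsf{Nat}\to\mathsf{Env}\to o$ by

$$
\begin{aligned}
t_o\,x\,c\,n\,e&=x,\\
t_{A\times B}\,x\,c\,n\,e&=\mathsf{if}\ \mathrm{hd}\,c=1\ \mathsf{then}\ t_A\,(\pi_1x)\,(\mathrm{tl}\,c)\,n\,e\ \mathsf{else}\ t_B\,(\pi_2x)\,(\mathrm{tl}\,c)\,n\,e,\\
t_{A\to B}\,x\,c\,n\,e&=t_B\,\big(x\,(\pi_A(e\,n))\big)\,(\mathrm{tl}\,c)\,(n+1)\,e,
\end{aligned}
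$$

with $t_A=\Omega$ when $A$ is $1$ or another atom. Put $\mathsf{call}_{A,o}\,x\,c\,e=t_A\,x\,c\,\bar1\,e$. Induction along $p$ gives (2). ∎

The lemma holds in particular when $h$ and $\vec N$ are variables. It therefore remains true after a substitution $\theta$, for arbitrary terms of the substituted types.

### A.2 Wires act as substitutions

**Lemma 18.** If $V\triangleright x$ then $V\theta\triangleright x\theta$.

*Proof.* Let $A$ be the type of $x$. A request of $A\theta$ is a request $p$ of $A$ followed by a request $p'$ of $\mathrm{at}(p)\theta$. From $V\cdot p(\vec z)=_\beta x\cdot p(\vec K)$ we get

$$V\theta\cdot pp'(\vec z\theta,\vec z\,')=_\beta x\theta\cdot pp'(\vec K\theta,\vec z\,').$$

So the pairs $(V\theta,x\theta)$ with $V\triangleright x$, together with the pairs $(z,z)$, satisfy the clause of Definition 4. ∎

Let $\succ$ be the least relation between terms of the same type that is compatible with every term constructor (so it is reflexive) and is closed under the following rule.

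> **(Wire)** If $V\triangleright x$, and $\sigma$ is a substitution for $x$ and the free variables of $V$ with $\sigma(x)\succ N$, then $V\sigma\succ N$.

By induction on derivations, $M\succ N$ and $M'\succ N'$ imply $M\{M'/y\}\succ N\{N'/y\}$.

**Lemma 19.** Suppose $M\succ N$ and $\vec L\succ\vec L'$. Then $M\cdot p(\vec L)$ head-reduces to a term $H\cdot q(\vec P)$ such that:

- $N\cdot p(\vec L')$ is of the form $H'\cdot q(\vec P')$, with $\vec P\succ\vec P'$;
- $H\succ H'$ follows from the compatibility rule for variables, abstractions or pairs.

*Proof.* We use induction on the derivation of $M\succ N$, for all $p,\vec L,\vec L'$.

For variables, abstractions and pairs there is nothing to prove, and $\langle\rangle$ has no requests. For an application or a projection, move that step into the request and use the induction hypothesis.

For (Wire), we have $M=V\sigma$. By (H2), $V\cdot p(\vec z)$ head-reduces to some $x\cdot p(\vec K)$ with $\vec K\triangleright\vec z$. Let $\sigma'$ extend $\sigma$ by $\vec L/\vec z$. By (H1), $M\cdot p(\vec L)$ head-reduces to $\sigma(x)\cdot p(\vec K\sigma')$. Rule (Wire) gives $\vec K\sigma'\succ\vec L'$. We conclude by the induction hypothesis for $\sigma(x)\succ N$. ∎

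*Proof of Theorem 5, right to left.* Let $M\succ N$ have atomic type, and apply Lemma 19 with the empty request. If $H$ is a variable, both terms converge. Otherwise $H\cdot q(\vec P)$ and $N$ each make a head step, and the results are related by $\succ$.

So each head step of $N$ is matched by at least one head step of $M$, and $M$ converges iff $N$ does. If $V\triangleright x$, then Lemma 18 gives $C[V\theta]\succ C[x\theta]$ for all $C$ and $\theta$. Hence $V\simeq x$. ∎

### A.3 Only wires act as substitutions

*Proof of Theorem 5, left to right.* Suppose $V\simeq x$. Let $\mathcal S$ consist of the subtrees of the types of $x$ and of the free variables of $V$. We instantiate the atoms so that calling a variable returns the message as data.

Let $\theta$ send every atom of $\mathcal S$ to the type $R$ defined by the guarded equation

$$R=(\mathsf{Nat}\times\mathsf{Nat}\times\mathsf{Env})\,\theta ,$$

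and fix all other atoms. For a variable $y$ of type $A\in\mathcal S$, define the closed term

$$y^*=(\mathsf{serve}_A\theta)\ \big\langle\lambda c\,e.\,\langle\ulcorner y\urcorner,c,e\rangle\big\rangle_{o\in\mathcal S}.$$

Let $K$ be a term whose free variables have types in $\mathcal S$. We obtain $K^*$ by applying $\theta$ and replacing each free variable $y$ by $y^*$. By Lemma 6(1),

$$\big(y\cdot q(\vec K)\big)^*=_\beta\langle\ulcorner y\urcorner,\ulcorner q\urcorner,e\rangle\qquad\text{with }e{\restriction}\mathrm{args}(q)=_\beta\vec K^*. \tag{3}$$

Numerals can be tested. With a free variable $t:o_0$, put

$$\mathsf{test}_0(n)=\pi_{o_0}n\ t\ (\lambda m.\Omega),\qquad \mathsf{test}_{l+1}(n)=\pi_{o_0}n\ \Omega\ (\lambda m.\,\mathsf{test}_l(m)).$$

Among numerals, $\mathsf{test}_l$ converges only on $\bar l$. It diverges on every term that has an infinite head reduction.

We show that the relation $\{(K,y)\mid K^*\simeq y^*\}$ satisfies the clause of Definition 4. It contains $(V,x)$, because $\simeq$ is closed under substitutions.

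Suppose $K^*\simeq y^*$, let $p$ be a request, and let $\vec z$ be fresh. By congruence and (3),

$$\big(K\cdot p(\vec z)\big)^*\simeq\langle\ulcorner y\urcorner,\ulcorner p\urcorner,e\rangle\qquad\text{with }e{\restriction}\mathrm{args}(p)=_\beta\vec z^{\,*}.$$

If $K\cdot p(\vec z)$ diverged, then by (H1) a test on the first component would separate the two sides. So $K\cdot p(\vec z)$ head-reduces to some $y'\cdot q(\vec K')$.

By (3), tests on the first two components give $y'=y$ and $q=p$. Applying ${\restriction}\,\mathrm{args}(p)$ to the third components gives $\vec K'^*\simeq\vec z^{\,*}$, as required. Hence $V\triangleright x$. ∎

## B Additional Material for Section 6

The *diagonal* of a series $g$ is the one-variable series $\sum_n g[n,\dots,n]\,t^n$. We use the following published result.

**Theorem 20 ([19]; algorithms in [7, 8]).** The diagonal of a rational series satisfies a nonzero linear differential equation with coefficients in $\mathbb Q[t]$. Such an equation can be computed from the series.

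The equation gives a recurrence $\sum_{i=0}^{s}a_i(n)\,u_{n+i}=0$ for the coefficients of the diagonal, where the $a_i$ are polynomials and $a_s\ne0$. Beyond the largest integer root of $a_s$, each coefficient is a linear combination of the preceding ones. So the diagonal is zero iff a computable initial segment of it is zero, and this is decidable.

*Proof of Lemma 12.* Write $L\subseteq\mathbb N^m$ as a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_l$ with all $p_i\neq0$. Let $\chi$ be the sum of the corresponding series $x^b/\prod_i(1-x^{p_i})$. Its coefficients are nonnegative and its support is $L$.

Take three $m$-tuples of variables $x,y,z$ and one more variable $t$, and put

$$g=f(x)\,f(y)\,\chi(z)\,\prod_{j=1}^m\frac1{1-t\prod_{i\ne j}x_iy_iz_i}.$$

The last product expands to

$$\sum_{v\in\mathbb N^m}t^{|v|}\prod_i(x_iy_iz_i)^{|v|-v_i}.$$

Hence the $n$-th coefficient of the diagonal of $g$ is

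$$\sum_{|v|=n}f[v]^2\,\chi[v].$$

All summands are nonnegative. The diagonal is therefore zero iff $f$ vanishes on $L$, and Theorem 20 decides this. ∎
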